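\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\zb}{\bar z}
\newcommand{\kb}{\bar\kappa}
\newcommand{\dd}{\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}

\begin{document}
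\title{The Morse index of Willmore tori in $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an index formula that holds for every Willmore torus in $S^n$. For normal variations twisted by a generic flat line bundle, twice the Morse index plus the nullity equals $(n-2)W/\pi$ plus explicit terms depending only on the monodromy of the associated family. In $S^3$ it follows that the Morse index of large covers is asymptotically at least $W/4\pi$ per sheet, with equality exactly for inverted Euclidean minimal tori. In particular, every Willmore torus in $S^3$ has an unstable finite cover. The proof writes the second variation as a difference of squares, identifies the index with a winding number, and computes this number by deforming the associated family to a plane in higher codimension.
\end{abstract}
\maketitle

\noindent{\bf MSC(2020)}: 53A31, 53C43, 58E12, 58J52

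\tableofcontents

\section{Introduction}

Two numbers are attached to any critical point of a geometric functional: its energy and its Morse index. We study how they are related for the Willmore functional
\[W=\int(|H|^2-K+1)\,\dd A\]
of surfaces in $S^n$. In genus zero the critical points are known. The classification begun by Bryant \cite{Bryant} and Ejiri \cite{Ejiri} was completed in all codimensions by Ma, Pedit and Wang \cite{MPW}, and in $S^3$ the index has been computed \cite{Michelat,HM,HKM}.

In genus one the minimizer is the Clifford torus, by Marques and Neves \cite{MN} in $S^3$ and by Ni and Wang \cite{NW} in $S^n$. There are many other Willmore tori \cite{Pinkall,FP,BB,Bohle}, and very little is known about their index unless they are minimal in a space form. Lan, Martino and Rivi\`ere ask whether, in positive genus, the index can be estimated by the energy and the topology \cite[Open Question II.5]{LMR}. We give an exact relation between index and energy for all Willmore tori.

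Let $y:T=\C/\Gamma\to S^n$, $n\ge3$, be a conformal Willmore immersion, and let $|T|$ be the flat area of $T$. The unitary characters of $\Gamma$ are
\[\chi_a(\gamma)=\exp\Big(\frac{\pi}{|T|}(a\bar\gamma-\bar a\gamma)\Big),\qquad a\in T.\]
Write $\Ind_a$ and $\Nul_a$ for the index and nullity of the second variation of $W$ on complex normal fields with $v(z+\gamma)=\chi_a(\gamma)v(z)$. The case $a=0$ gives the index and nullity of $y$. Summing over the $k$-torsion points $a$ gives those of the cover $y^{(k)}:\C/k\Gamma\to S^n$.

The torus belongs to an associated family $y_\lambda:\C\to S^n$, $|\lambda|=1$, with monodromy $\rho_\lambda:\Gamma\to SO^+(n+1,1)$; see Section \ref{s-prelim}. We call the $n+2$ joint eigenvalues of $\rho_\lambda$ its \emph{multipliers}. Either they are all unitary, and we put $\ell=0$, or exactly two are not, and these are $e^{\pm\ell}$ with $\ell:\Gamma\to\R$ additive. For a positively oriented basis $\gamma_1,\gamma_2$ of $\Gamma$ set
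\begin{equation}\label{eq-T}
\cT=\frac1{4\pi}\int_{|\lambda|=1}\ell(\gamma_1)\,\dd\ell(\gamma_2)-\ell(\gamma_2)\,\dd\ell(\gamma_1).
\end{equation}
Write the phases $\mu_j/|\mu_j|$ of the multipliers as $\chi_{a_j(\lambda)}$. As $\lambda$ runs once around the circle they trace out a $1$-cycle in $T$,
\[\mathsf C=\sum_{i<j}[a_i+a_j]-2\sum_j[a_j].\]
Let $\cF\subset T$ be the union of $\{0\}$ and the curves $a_j$ and $a_i+a_j$. It is a finite union of arcs of finite length. Finally, let
\[\zeta^*(b)=\zeta(b)-c_\Gamma b-\pi\bar b/|T|\]
be the Weierstrass zeta function made $\Gamma$-periodic by the choice of the constant $c_\Gamma$.

\begin{theorem}\label{thm-index}
For every Willmore torus in $S^n$ and every $a\in T\setminus\cF$,
\begin{equation}\label{eq-index}
2\Ind_a+\Nul_a=\frac{n-2}{\pi}\,(W+\cT)+\frac1{2\pi i}\int_{\mathsf C}\zeta^*(b-a)\,\dd b .
\end{equation}
\end{theorem}

No assumption is made on umbilic points, on the normal bundle, or on the spectral curve. The last term has mean zero in $a$, so the energy governs the index of large covers.

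\begin{theorem}\label{thm-cover}
Every Willmore torus in $S^n$ satisfies $W+\cT>W/2$ and
\[2\Ind(y^{(k)})+\Nul(y^{(k)})=\frac{n-2}{\pi}\,(W+\cT)\,k^2+O(k).\]
If all multipliers are unitary, as for minimal tori in $S^n$, then $\cT=0$.
\end{theorem}

The nullity cannot be dropped in general. Twistor projections of elliptic curves in $S^4$ minimize $W$ in their regular homotopy class, and so do their covers. In codimension one we can separate the index from the nullity.

\begin{theorem}\label{thm-S3}
For every Willmore torus in $S^3$ the following limit exists, and
\[\lim_{k\to\infty}\frac{\Ind(y^{(k)})}{k^2}\ \ge\ \frac{W}{4\pi}.\]
Equality holds if and only if $y$ is M\"obius congruent to a minimal surface in $\R^3$ with embedded planar ends. In all other cases the limit is $(W+\cT)/2\pi$. In particular, every Willmore torus in $S^3$ has an unstable finite cover.
\end{theorem}

Minimal tori with embedded planar ends exist \cite{KS}, so the constant is sharp.

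\subsection{A descent for normal variations}
The conformal Gauss map of $y$ is harmonic, but its target is pseudo-Riemannian. The Hessian of its energy is therefore indefinite on infinite-dimensional spaces. This is the first difficulty. We avoid it by using only variations that preserve the conformal structure. Such a variation is generated by a field $\xi$ of infinitesimal M\"obius transformations, and $\dd\xi$ annihilates the lift of $y$ to the light cone. On these endomorphisms the trace form is semidefinite. The Hessian of $W$ then becomes a difference of squares (Theorem \ref{thm-hess}), and there is a linear recursion on normal fields along which it decreases. The recursion shows that $2\Ind_a+\Nul_a$ is the winding number of a loop of elliptic operators $\cD_{y_\lambda}$, averaged over $\pm a$.

The second difficulty is that these operators are nonlocal and have no explicit inverse. However, $\cD_y$ is defined for \emph{every} equivariant conformal immersion, and the monodromy alone guarantees its invertibility. So we may leave the class of Willmore surfaces. After raising the codimension we deform the loop $y_\lambda$ to a loop of planes. There $\cD$ is built from the $\bar\partial$-operator of a flat bundle, and the winding number can be computed. The energy enters as the symplectic action of the loop.

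\subsection{Other related works}
\begin{remark}
The second variation of $W$ at minimal surfaces in $S^n$ is due to Weiner \cite{Weiner}; see Kusner and Wang \cite{KW} for recent stability results. Palmer \cite{Palmer} approached stability through the conformal Gauss map. For inverted Euclidean minimal surfaces see \cite{Michelat,HM,HKM}. Our treatment of the equality case in Theorem \ref{thm-S3} uses the logarithmic Jacobi fields of Hirsch and M\"ader-Baumdicker \cite{HM}.
\end{remark}

\begin{remark}
Several ideas are borrowed. A difference of squares for the second variation of area appears in Micallef's work \cite{Micallef}, and stability of all covers of a minimal torus was studied by Fraser and Schoen \cite{FS}. Recursions for Jacobi fields go back to Pinkall and Sterling \cite{PS}, and the use of multipliers to Hitchin \cite{Hitchin}. The counting in Section \ref{s-count} is an operator version of the Schur--Cohn and Stein inertia theorems. Lemma \ref{lem-flat} is a form of Quillen's determinant computation \cite{Quillen}, and Lemma \ref{lem-spiral} uses Nash's spirals.
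\end{remark}

\begin{remark}
Since $0\in\cF$, formula \eqref{eq-index} does not determine the index of $y$ itself. By continuity of eigenvalues, its right-hand side for small $a\notin\cF$ lies between $2\Ind(y)$ and $2\Ind(y)+2\Nul(y)$. We prove nothing in higher genus.
\end{remark}

\subsection{Organization of the paper}
Section \ref{s-prelim} recalls the surface theory and the associated family. Section \ref{s-hess} derives the second variation, and Section \ref{s-count} expresses the index as a winding number. Section \ref{s-flat} treats loops of flat connections. Section \ref{s-deform} proves Theorems \ref{thm-index} and \ref{thm-cover}. Section \ref{s-S3} proves Theorem \ref{thm-S3} and gives an example.

\section{Willmore tori and the associated family}\label{s-prelim}

\subsection{Surface theory in the light cone}
We follow \cite{BPP,MPW}. Let $y:\C\to S^n$ be a conformal immersion that is equivariant under a representation $\rho:\Gamma\to SO^+(n+1,1)$. Let $Y$ be its lift to the future light cone of $\R^{n+2}_1$ with $\<Y_z,Y_{\zb}\>=\frac12$. The mean curvature sphere $V$ is spanned by $Y$, $\operatorname{Re}Y_z$, $\operatorname{Im}Y_z$ and $Y_{z\zb}$. Let $N\in V$ be the null vector with $\<N,Y\>=-1$ and $\<N,Y_z\>=0$. With the Schwarzian $s$, the Hopf differential $\kappa$ and the normal connection $D$ on $V^\perp$, we have
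\begin{equation}\label{eq-str}
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa, & N_z&=-2\<\kappa,\kb\>Y_z-sY_{\zb}+2D_{\zb}\kappa,\\
Y_{z\zb}&=-\<\kappa,\kb\>Y+\tfrac12N,\qquad & \nu_z&=D_z\nu+2\<\nu,D_{\zb}\kappa\>Y-2\<\nu,\kappa\>Y_{\zb}
\end{aligned}
\end{equation}
for sections $\nu$ of $V^\perp$. These data descend to $T$, and $\VV=V\oplus V^\perp$ is a flat bundle over $T$. Integrals without a domain are taken over $T$ with the flat area element. For a closed torus, $W=4\int\<\kappa,\kb\>$.

The product $\<\,,\>$ is complex bilinear. We identify bivectors with skew endomorphisms by $(p\wedge q)r=\<p,r\>q-\<q,r\>p$, and put $\<\xi,\eta\>=-\frac12\tr\xi\eta$. A \emph{$\chi_a$-section} of a bundle over $T$ is a complex section of its pull-back to $\C$ that is multiplied by $\chi_a(\gamma)$ under translation by $\gamma$. For $a\ne0$ the operators $\partial_z$ and $\partial_{\zb}$ are invertible on $\chi_a$-functions.

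\subsection{The associated family}
Split the flat connection as $\dd=\nabla+\Phi$, where $\nabla$ preserves $V$ and $V^\perp$ and $\Phi$ exchanges them. Then
\[\Phi=\phi\,\dd z+\bar\phi\,\dd\zb,\qquad \phi=2Y_{\zb}\wedge\kappa-2Y\wedge D_{\zb}\kappa,\qquad \<\phi,\bar\phi\>=2\<\kappa,\kb\>.\]
The conformal Gauss map $V$ induces the metric $4\<\kappa,\kb\>|\dd z|^2$. It is harmonic if and only if $y$ is Willmore \cite{Bryant,Ejiri}. In that case
\[\nabla^\lambda=\nabla+\lambda^{-1}\phi\,\dd z+\lambda\bar\phi\,\dd\zb\]
is flat for all $\lambda\in\C^*$. For $|\lambda|=1$, trivialize $\VV$ over $\C$ by $\nabla^\lambda$-parallel transport from $0$. Then $Y$ becomes the lift of an equivariant conformal immersion $y_\lambda$ with data $(s,\lambda^{-1}\kappa,D)$. Its monodromy $\rho_\lambda$ is real analytic in $\lambda$. The set of multipliers is invariant under inversion, so it also describes the parallel sections of $\nabla^\lambda$.

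Regard $S^n$ as the equator of $S^{n+1}$, and let $\rho_\lambda$ act trivially on the new coordinate.

\begin{lemma}\label{lem-fixed}
For a Willmore torus there is a closed, piecewise analytic curve $t\mapsto(\lambda(t),p_t)$ such that $\lambda(t)$ runs once around the circle, possibly with pauses, and $p_t$ is a fixed point of $\rho_{\lambda(t)}$ in the closed upper hemisphere of $S^{n+1}$.
\end{lemma}
\begin{proof}
The closed hemisphere is the compactified hyperbolic space, and the abelian group $\rho_\lambda(\Gamma)$ has a fixed point in it. If $\ell\neq0$ there are exactly two, and they depend analytically on $\lambda$. If $\ell=0$ the fixed set is convex in the Klein model. The set $\{\ell\ne0\}$ is open and subanalytic, and it misses $\lambda=1$. So it is a finite union of arcs.

Choose a fixed point continuously on these arcs and subanalytically on the complement \cite{DM}. The choice has finitely many jumps, all at points where $\ell=0$. Fill them by segments in the fixed set. Puiseux expansions give a piecewise analytic parametrization.
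\end{proof}

Move $p_t$ to the north pole by a loop of rotations and project stereographically. The monodromy then acts on $\R^{n+1}$ by similarities
\begin{equation}\label{eq-sim}
x\mapsto e^{\ell_t(\gamma)}R_t(\gamma)x+\beta_t(\gamma),\qquad R_t(\gamma)\in SO(n+1),
\end{equation}
which are piecewise analytic in $t$. The phases $\chi_{a_1},\dots,\chi_{a_{n+2}}$ are the multipliers of $R_t$ together with one trivial character. In particular $\mathsf C$ has finite length and \eqref{eq-T} converges.

\section{The second variation as a difference of squares}\label{s-hess}

\subsection{Conformal variations}
In this subsection $y$ is any equivariant conformal immersion. Fix $a\ne0$. For a $\chi_a$-section $v$ of $V^\perp$, let $X,\tilde X$ be the $\chi_a$-functions with
\[X_{\zb}=2\<v,\kb\>,\qquad \tilde X_z=2\<v,\kappa\>,\]
and define
\begin{equation}\label{eq-ABC}
\begin{aligned}
\cA v&=D_{\zb}D_{\zb}v+\tfrac{\bar s}2v+\tilde XD_{\zb}\kb+\tfrac32\tilde X_{\zb}\kb,\\
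\cB v&=XD_z\kb-\tfrac12X_z\kb,\\
\cC v&=2\kb\wedge(D_zv+X\kappa)-2D_z\kb\wedge v.
\end{aligned}
\end{equation}
A bar on an operator denotes its complex conjugate, so $\bar\cA v=\overline{\cA\bar v}$. For a $\chi_a$-section $\psi$ of $\Lambda^2V^\perp$ put
\[\cD_y(v,\psi)=\big(\cA v+\cB v-\psi\kb,\ D_{\zb}\psi+\cC v\big).\]
The domain of $\cD_y$ is $\cH=W^{2,2}\oplus W^{1,2}$. The target carries the norm $\|(\alpha,\beta)\|^2=\int|\alpha|^2+\frac12|\beta|^2$. The operator is a compact perturbation of $D_{\zb}^2\oplus D_{\zb}$, so it is Fredholm of index zero.

\begin{lemma}\label{lem-xi}
Let $U=v+XY_z+\tilde XY_{\zb}-\frac12(X_z+\tilde X_{\zb})Y$. There is a unique $\chi_a$-section $\xi$ of $\Lambda^2\VV$ with $\Lambda^2V^\perp$-component $\psi$ such that
\begin{equation}\label{eq-xi}
\xi Y=U,\quad \xi Y_z=U_z,\quad \xi Y_{\zb}=U_{\zb},\quad \xi Y_{z\zb}\equiv U_{z\zb}\ \bmod Y.
\end{equation}
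If $\cD_y(v,\psi)=(\alpha,\beta)$ and $\bar\cD_y(v,\psi)=(\alpha',\beta')$, then
\begin{equation}\label{eq-dxi}
\xi_{\zb}\equiv2Y_z\wedge\alpha+\beta,\qquad \xi_z\equiv2Y_{\zb}\wedge\alpha'+\beta'\qquad \bmod\ Y\wedge Y^\perp .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq-str} and the choice of $X$ and $\tilde X$,
\[\<U,Y\>=\<U_z,Y_z\>=\<U_{\zb},Y_{\zb}\>=\<U_z,Y_{\zb}\>+\<U_{\zb},Y_z\>=0 .\]
Differentiating these identities shows that $U$ preserves, to first order, all scalar products among $Y,Y_z,Y_{\zb},Y_{z\zb}$ except $\<Y_{z\zb},Y_{z\zb}\>$. That one is corrected by a unique multiple of $Y$ in \eqref{eq-xi}. This gives $\xi$.

From \eqref{eq-xi} we get
\begin{equation}\label{eq-kill}
\xi_zY=\xi_{\zb}Y=0,\qquad \xi_zY_{\zb}=\xi_{\zb}Y_z\in\C Y .
\end{equation}
Hence $\xi_{\zb}$ has the form \eqref{eq-dxi}, where $\alpha=(\xi_{\zb}Y_{\zb})^\perp$ and $\beta$ is the $\Lambda^2V^\perp$-component of $\xi_{\zb}$. The structure equations give
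\begin{align*}
\alpha&=\big(U_{\zb\zb}+\tfrac{\bar s}2U\big)^\perp-\psi\kb=\cA v+\cB v-\psi\kb,\\
\beta&=D_{\zb}\psi+2\kb\wedge(U_z)^\perp-2D_z\kb\wedge U^\perp=D_{\zb}\psi+\cC v.
\end{align*}
The formula for $\xi_z$ is the conjugate one.
\end{proof}

\begin{proposition}\label{prop-inv}
We have $\|\cD_y(v,\psi)\|=\|\bar\cD_y(v,\psi)\|$. If both vanish, then $\xi$ is parallel. Hence $\cD_y$ is invertible whenever $\chi_a\ne1$ is not a multiplier of $\Lambda^2\rho$.
\end{proposition}
\begin{proof}
The space $Y\wedge Y^\perp$ is orthogonal to every skew endomorphism that annihilates $Y$. So \eqref{eq-dxi} gives
\[\<\xi_{\zb},\overline{\xi_{\zb}}\>=2|\alpha|^2+|\beta|^2,\qquad \<\xi_z,\overline{\xi_z}\>=2|\alpha'|^2+|\beta'|^2 .\]
The integrals of the left-hand sides agree by flatness and Stokes' theorem.

Suppose that $\alpha,\beta,\alpha',\beta'$ vanish. Then $\xi_z=Y\wedge e'$ and $\xi_{\zb}=Y\wedge e''$ with $e',e''\in Y^\perp/Y$. The identity $\xi_{z\zb}=\xi_{\zb z}$ gives $Y_{\zb}\wedge e'\equiv Y_z\wedge e''$ modulo $Y\wedge\VV$. Thus
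\[e'=qY_{\zb}+pY_z,\qquad e''=\tilde qY_z-pY_{\zb},\]
and $p=0$ by \eqref{eq-kill}. The same identity now reads
\[Y\wedge(q_{\zb}Y_{\zb}+q\kb)=Y\wedge(\tilde q_zY_z+\tilde q\kappa).\]
So $q_{\zb}=\tilde q_z=0$. Since $a\ne0$, we get $q=\tilde q=0$, and $\xi$ is parallel. If $\chi_a$ is not a multiplier of $\Lambda^2\rho$, then $\xi=0$ and $(v,\psi)=0$.
\end{proof}

\subsection{The descent identity}
From now on $y$ is a Willmore torus. Passing from $y$ to $y_\lambda$ replaces $X,\tilde X$ by $\lambda X,\lambda^{-1}\tilde X$. Hence it replaces
\begin{equation}\label{eq-weights}
(\cA,\cB,\cC)\ \text{ by }\ (\cA,\lambda^2\cB,\lambda\cC),\qquad (\bar\cA,\bar\cB,\bar\cC)\ \text{ by }\ (\bar\cA,\lambda^{-2}\bar\cB,\lambda^{-1}\bar\cC).
\end{equation}
For two normal fields $v,w$ define
\[E(v,\psi,w)=\big(\cA w-\psi\kb+\cB v,\ D_{\zb}\psi+\cC v\big).\]

\begin{theorem}\label{thm-hess}
On $\chi_a$-sections with $a\ne0$, the second variation of $W$ is $8Q$, where
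\begin{equation}\label{eq-Q}
Q(v)=\int|\cA v|^2-|\bar\cB v|^2-\tfrac12|\bar\cC v|^2=\int|\bar\cA v|^2-|\cB v|^2-\tfrac12|\cC v|^2 .
\end{equation}
Moreover, for all $v,\psi,w$,
\begin{equation}\label{eq-descent}
Q(v)-Q(w)=\|\bar E(w,\psi,v)\|^2-\|E(v,\psi,w)\|^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $G(v,\psi,w)$ be the right-hand side of \eqref{eq-descent}, regarded as a Hermitian form. By \eqref{eq-weights}, Proposition \ref{prop-inv} for $y_\lambda$ says that
\[G(\lambda v,\psi,\lambda^{-1}v)=0\qquad\text{for }|\lambda|=1 .\]
Polarize this identity and compare powers of $\lambda$. The off-diagonal blocks and the middle block of $G$ vanish, and the two remaining blocks are opposite. This proves \eqref{eq-descent} and the equality of the two integrals in \eqref{eq-Q}.

It remains to identify $Q$. By continuity we may assume that $\chi_a$ has finite order, and work on a finite cover. Let $\xi$ be given by Lemma \ref{lem-xi} with $\psi=0$, and let $\eta$ be its real or imaginary part. By \eqref{eq-xi}, the surface $y_t=[e^{t\eta}Y]$ is conformal up to $O(t^2)$, and its conformal Gauss map is $e^{t\eta}V+O(t^2)$. That map is weakly conformal for the metric of $y_t$ and has area $W(y_t)$. Its energy for the fixed complex structure is therefore $W(y_t)+O(t^4)$. As $V$ is harmonic, we may compute the second derivative of the energy along $e^{t\eta}V$.

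Let the subscript $\mathfrak p$ denote the component in $V\wedge V^\perp$. The energy of $e^{t\eta}V$ is $\frac12\int\<\Phi_t,\Phi_t\>$, where
\[\Phi_t=\Phi+t(\dd\eta)_{\mathfrak p}-\tfrac{t^2}2[\eta,\dd\eta]_{\mathfrak p}+O(t^3).\]
Adding the contributions of the real and imaginary parts gives the second variation
\begin{equation}\label{eq-I}
I=\operatorname{Re}\int\<(\dd\xi)_{\mathfrak p},(\dd\bar\xi)_{\mathfrak p}\>-\<[\Phi,\xi],\dd\bar\xi\>.
\end{equation}
By \eqref{eq-dxi} the first term is $4\int|\cA v+\cB v|^2+|\bar\cA v+\bar\cB v|^2$.

For the second term, let $\xi^\lambda$ be the section of Lemma \ref{lem-xi} for $y_\lambda$ and the same $v$. Let a prime denote $\partial_\lambda$ at $\lambda=1$. Then
\[(\nabla^\lambda_{\zb}\xi^\lambda)'=[\bar\phi,\xi]+\xi'_{\zb},\qquad (\nabla^\lambda_z\xi^\lambda)'=-[\phi,\xi]+\xi'_z .\]
The terms containing $\xi'$ cancel by Stokes' theorem, so
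\begin{align*}
\int\<[\Phi,\xi],\dd\bar\xi\>&=2\int\big\<(\nabla^\lambda_{\zb}\xi^\lambda)',\overline{\xi_{\zb}}\big\>-\big\<(\nabla^\lambda_z\xi^\lambda)',\overline{\xi_z}\big\>\\
&=\int8\<\cB v,\overline{\cA v+\cB v}\>+2|\cC v|^2+8\<\bar\cB v,\overline{\bar\cA v+\bar\cB v}\>+2|\bar\cC v|^2 .
\end{align*}
The last line uses \eqref{eq-dxi} and \eqref{eq-weights}. Substituting in \eqref{eq-I}, we find that $I$ is four times the sum of the two integrals in \eqref{eq-Q}.
\end{proof}

\section{The index as a winding number}\label{s-count}

We shall meet loops $P_t$ of invertible operators, with values in $L^2$ sections over $T$, that differ from a fixed invertible operator $P_*$ by operators with values in $W^{1,2}$. Then $P_tP_*^{-1}-1$ lies in the Schatten class of order $3$. Define $\wind(P_t)$ as the winding number of the regularized determinant $\det_3(P_tP_*^{-1})$; see \cite[Chapter 9]{Simon}.

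This integer is independent of $P_*$, invariant under homotopy, and additive under direct sums and products. For a pencil $A-\omega B$, $|\omega|=1$, it counts the points of the unit disc where the pencil is not invertible, with algebraic multiplicity.

For $a\notin\cF$, Proposition \ref{prop-inv} shows that each $\cD_{y_\lambda}$ is invertible on $\chi_a$-sections. Put $\mathsf w(a)=\wind(\cD_{y_\lambda})$.

\begin{proposition}\label{prop-count}
For $a\notin\cF$ we have $2\Ind_a+\Nul_a=\frac12\big(\mathsf w(a)+\mathsf w(-a)\big)$.
\end{proposition}
\begin{proof}
Define a pencil on $\cH$ by $(A-\omega B)(v,\psi)=E(\omega v,\psi,v)$. The operator $B$ is compact and does not involve $\psi$. With $\Lambda=\operatorname{diag}(1,\lambda)$ we have
\[\cD_{y_\lambda}=\Lambda^{-1}(A-\lambda^2B)\Lambda .\]
We may take $P_*$ block diagonal, and $\det_3$ is invariant under conjugation. So $\mathsf w(a)=2Z(a)$, where $Z(a)$ is the number of singular points of the pencil in the unit disc.

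The Riesz--Schauder decomposition of the compact operator $(A-B)^{-1}B$ splits the pencil over $\cH=\cH^-\oplus\cH^+$, with $\dim\cH^-=Z(a)$. On $\cH^-$ the operator $B^{-1}A$ is defined and has spectral radius less than $1$. On $\cH^+$ the same holds for $A^{-1}B$. The pairs $(0,\psi)$ lie in $\ker B\subset\cH^+$. Projecting to the first component therefore splits the space of normal fields as
\[\cV^-\oplus\cV^+,\qquad \dim\cV^-=Z(a).\]

The equation $A(w,\psi)=B(v,\psi')$ means $E(v,\psi,w)=0$. Taking components in $\cH^\pm$, we obtain the following description.
\begin{itemize}
\item $v_0\in\cV^+$ if and only if there is a sequence $(v_j,\psi_j)\to0$ with $E(v_j,\psi_j,v_{j+1})=0$ for all $j\ge0$.
\item $v_0\in\cV^-$ if and only if there is a sequence $(v_j,\psi_j)\to0$ with $E(v_{j+1},\psi_j,v_j)=0$ for all $j\ge0$.
\end{itemize}
Summing \eqref{eq-descent} along these sequences gives
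\[Q(v_0)=\sum_j\|\bar E(v_{j+1},\psi_j,v_j)\|^2\ \text{ on }\cV^+,\qquad Q(v_0)=-\sum_j\|\bar E(v_j,\psi_j,v_{j+1})\|^2\ \text{ on }\cV^-.\]
Let $\mathcal N^\pm\subset\cV^\pm$ be the subspaces on which $Q$ vanishes, and let $n^\pm(a)$ be their dimensions. For $v_0\in\mathcal N^\pm$ both $E$ and $\bar E$ vanish along the sequence. The polarization of \eqref{eq-descent} then shows that $v_0$ lies in the kernel of $Q$. Since $Q$ is definite on each $\cV^\pm/\mathcal N^\pm$, it follows that
\begin{equation}\label{eq-n}
\Ind_a=Z(a)-n^-(a),\qquad \Nul_a=n^-(a)+n^+(a).
\end{equation}

Complex conjugation replaces $a$ by $-a$ and exchanges $E$ with $\bar E$. So it exchanges the two kinds of null sequences, and $n^+(a)=n^-(-a)$. It also gives $\Ind_a=\Ind_{-a}$. Hence $2\Ind_a+\Nul_a=Z(a)+Z(-a)$.
\end{proof}

\section{Loops of flat connections}\label{s-flat}

Consider a piecewise smooth loop of flat connections on a fixed bundle over $T$. Trivialize the complexified bundle and write the connections as $\dd+\alpha_t$, with $\alpha=\alpha'\dd z+\alpha''\dd\zb$. The \emph{action} of the loop is
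\[\cS=\frac{i}{2\pi^2}\oint\!\!\int\tr(\alpha'\,\partial_t\alpha'')\,\dd t .\]
It does not depend on the trivialization. For the loop $\nabla^\lambda$,
\begin{equation}\label{eq-action}
\cS=-\frac1\pi\int\tr\phi\bar\phi=\frac W\pi .
\end{equation}
Under a homotopy with parameter $\tau$, integration by parts in $t$ gives
\begin{equation}\label{eq-dS}
\partial_\tau\cS=-\frac1{4\pi^2}\oint\!\!\int_T\tr(\partial_\tau\alpha\wedge\partial_t\alpha)\,\dd t .
\end{equation}
The inner integral is unchanged by gauge transformations depending on $(t,\tau)$. Indeed $\partial_\tau\alpha$ and $\partial_t\alpha$ are covariantly closed, and up to conjugation they change by covariantly exact forms.

Every character $\Gamma\to\C^*$ can be written uniquely as $\chi_b(\gamma)e^{h\gamma}$ with $b\in T$ and $h\in\C$. Write the multipliers of the parallel sections in this way, with data $(b_j,h_j)$. Putting the monodromy in triangular form shows that $\partial_{\zb}+\alpha''$ is invertible on $\chi_a$-sections if $a\ne b_j$ for all $j$.

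\begin{lemma}\label{lem-flat}
Suppose that the monodromy is diagonalizable and piecewise analytic in $t$. If $a\ne0$ avoids the curves $b_j$, then on $\chi_a$-sections
\[\wind(\partial_{\zb}+\alpha_t'')=\cS+\frac1{2\pi i}\sum_j\oint\big(\zeta^*(b_j-a)+h_j\big)\,\dd b_j .\]
\end{lemma}
\begin{proof}
The inverse $G$ of $\partial_{\zb}$ on $\chi_a$-functions is convolution with
\[g_a(z)=\frac{\sigma(z+a)}{\pi\sigma(z)\sigma(a)}\,e^{(\zeta^*(a)-\zeta(a))z}=\frac1\pi\Big(\frac1z+\zeta^*(a)+O(z)\Big),\]
where $\sigma$ is the Weierstrass sigma function. Let $G_t=(\partial_{\zb}+\alpha_t'')^{-1}$. Then
\[\partial_t\log\det\nolimits_3(1+\alpha''G)=\operatorname{Tr}\big(\partial_t\alpha''\,(G_t-G+G\alpha''G)\big).\]
The operator $G_t-G+G\alpha''G$ has order $-3$. Its kernel is continuous, and the trace is an integral over the diagonal.

For a kernel $k(z,w)$, let $[k](w)$ be the limit of its mean over $|z-w|=\varepsilon$ as $\varepsilon\to0$. Then $[G]$ is constant, and
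\[[G\alpha''G](w)=\mathrm{p.v.}\int g_a(w-u)\,g_a(u-w)\,\alpha''(u)\,\dd u .\]
The last kernel is symmetric. So these two terms contribute total $t$-derivatives, which integrate to zero over the loop.

Let $\pi_j$ be the parallel eigenprojections, and let $\Pi(z,w)$ be parallel transport from $w$ to $z$. The kernel of $G_t$ is
\[\Pi(z,w)\sum_je^{-h_j(z-w)}g_{a-b_j}(z-w)\,\pi_j(w).\]
Since $\Pi=1-\alpha'\,(z-w)-\alpha''\,\overline{(z-w)}+O(|z-w|^2)$, we get
\[\pi[G_t]=-\alpha'+\sum_j\big(\zeta^*(a-b_j)-h_j\big)\pi_j .\]

Finally, a parallel section with the $j$th multiplier is $\exp\big(\frac\pi{|T|}(b_j\zb-\bar b_jz)+h_jz\big)u_j$ with $u_j$ periodic. Thus $(\partial_{\zb}+\alpha''+\frac{\pi}{|T|}b_j)u_j=0$. Away from finitely many $t$ we may differentiate this equation and pair it with the dual frame. This gives $\int\tr(\pi_j\partial_t\alpha'')=-\pi\,\partial_tb_j$. Integrating $\frac1{2\pi i}\int\tr([G_t]\,\partial_t\alpha'')$ over the loop proves the lemma.
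\end{proof}

\section{Deforming the associated family to a plane}\label{s-deform}

\subsection{The homotopy}
We need a supply of maps with prescribed failure of conformality.

\begin{lemma}\label{lem-spiral}
For a smooth family of functions $q:T\to\C$ with compact parameter space, there is a smooth family of immersions $Z:T\to S^5$ with $\<Z_z,Z_z\>=q$.
\end{lemma}
\begin{proof}
Choose real linear forms $\theta_1,\theta_2,\theta_3$ with $\theta_j(\Gamma)\subset2\pi\mathbb Z$ such that $0$ is an interior point of the triangle with vertices $\theta_{j,z}^2$. Write $\sum r_j\theta_{j,z}^2=0$ with $r_j>0$ and $\sum r_j=1$. For a large integer $M$ and $\varepsilon=M^{-2}$, put
\[Z=\big(\sqrt{r_j+\varepsilon c_j}\;e^{iM(\theta_j+\varepsilon f_j)}\big)_{j=1,2,3}.\]
Here the $c_j$ are real constants with sum zero, $f_1,f_2$ are real functions of mean zero, and $f_3=0$. Then
\[\<Z_z,Z_z\>=\sum c_j\theta_{j,z}^2+2\partial_z\sum r_j\theta_{j,z}f_j+O(\varepsilon),\]
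and the error is a polynomial in $c_j$ and $f_{j,z}$. The linear part is an isomorphism from data of class $C^{1,1/2}$ onto $C^{0,1/2}(T,\C)$. The inverse function theorem and elliptic regularity give the lemma.
\end{proof}

Fix $a\notin\cF$ and $m\ge n+15$, and regard $y_{\lambda(t)}$ as a loop of surfaces in $S^m$. We deform it through loops of equivariant conformal immersions in four steps. Each step has its own parameter $\tau$.

\smallskip
{\bf Step 1.} Let $Y,N$ belong to $y_{\lambda(t)}$, and put $e=Y+\frac{\tau^2}2N$. Then $\<e,e\>=-\tau^2$ and $\<e_z,e_z\>=-\tau^2q$, where $q$ is $\Gamma$-periodic and smooth in $(\lambda,\tau)$. Take $Z$ from Lemma \ref{lem-spiral}, with values in six new coordinates. For $0\le\tau\le\tau_0$ with $\tau_0$ small, $[e+\tau Z]$ is a conformal immersion with unchanged monodromy.

At $\tau=\tau_0$ the vector $e$ is timelike, so the surface misses the point $p_t$ of Lemma \ref{lem-fixed}. Projecting from $p_t$ gives conformal immersions $F_t:\C\to\R^{n+1}\oplus\R^6$. They are equivariant under \eqref{eq-sim}, with $R_t$ acting trivially on all added coordinates.

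\smallskip
{\bf Step 2.} Extend $\ell$ to a linear function on $\C$. For $\ell$ in a large disc, Lemma \ref{lem-spiral} gives $Z_\ell$ with $q=-\ell_z^2$. Then $e^\ell Z_\ell$ is a conformal immersion. We use the homotopy
\[\big((1-\tau)F_t,\ \tau e^{\ell_t}Z_{\ell_t}\big),\qquad 0\le\tau\le1 .\]
It replaces $\beta_t$ by $(1-\tau)\beta_t$ and does not change the multipliers.

\smallskip
{\bf Step 3.} In $(0,e^{\ell_t}Z_{\ell_t})$ replace $\ell_t$ by $(1-\tau)\ell_t$, keeping $R_t$ fixed.

\smallskip
{\bf Step 4.} Use two more coordinates to pass from $(0,Z_0,0)$ to the plane $(0,0,z)$ along $(0,(1-\tau)Z_0,\tau z)$. This only adds translations to the monodromy.

\smallskip
Throughout the four steps, every unitary multiplier of $\Lambda^2\rho$ has the form $\chi_b$ with $b\in\cF$. So $\cD$ remains invertible by Proposition \ref{prop-inv}. The frames $(Y,Y_z,Y_{\zb},N)$ identify all the bundles $V$. At the start the normal bundles of the loop are one fixed bundle over $T$. By homotopy invariance of vector bundles, this identification extends isometrically over the homotopy. Thus $\wind(\cD)$ is defined and constant, and the action $\cS$ of the flat connection on $\VV$ is defined.

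\begin{lemma}\label{lem-S}
The action equals $W/\pi$ during Steps 1 and 2, and $(W+\cT)/\pi$ after Step 4.
\end{lemma}
\begin{proof}
The initial value is given by \eqref{eq-action}. In Step 1 the monodromy is independent of $\tau$, so \eqref{eq-dS} vanishes.

Afterwards there is a parallel null line $p$. Locally in $(t,\tau)$, choose a gauge in which the flag $p\subset p^\perp$ is constant. The trace in \eqref{eq-dS} then sees only the connections on $p$, $p^\perp/p$ and $\VV/p^\perp$. The middle one has monodromy $R_t$, which is independent of $\tau$, so it contributes nothing. The other two are given by the constant $1$-forms with periods $\pm\ell$, which we also denote by $\pm\ell$. Hence
\[\partial_\tau\cS=-\frac1{2\pi^2}\oint\!\!\int_T\partial_\tau\ell\wedge\partial_t\ell\;\dd t .\]
Only Step 3 contributes. It adds $\frac1{4\pi^2}\oint\int_T\ell_t\wedge\partial_t\ell_t\,\dd t=\cT/\pi$.
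\end{proof}

\subsection{Proof of Theorem \ref{thm-index} and Theorem \ref{thm-cover}}

\begin{proof}[Proof of Theorem \ref{thm-index}]
Let $\mathsf w_m(a)$ be the winding number for $y$ regarded as a torus in $S^m$. After Step 4 we have $\kappa=0$ and $s=0$. So $\cD=D_{\zb}^2\oplus D_{\zb}$ on $V^\perp\oplus\Lambda^2V^\perp$.

The connection on $V$ is now independent of $t$. By Lemma \ref{lem-S}, the flat connection on $V^\perp$ has action $(W+\cT)/\pi$. Since $V^\perp$ has rank $m-2$, the action on $\Lambda^2V^\perp$ is $m-4$ times as large. The multipliers of $V^\perp$ are $\chi_{a_1},\dots,\chi_{a_{n+2}}$ together with $m-n-4$ trivial characters. Lemma \ref{lem-flat} gives
\begin{equation}\label{eq-wm}
\mathsf w_m(a)=\frac{m-2}{\pi}(W+\cT)+\frac1{2\pi i}\int_{\mathsf C_m}\zeta^*(b-a)\,\dd b,
\end{equation}
where
\[\mathsf C_m=\sum_{i<j}[a_i+a_j]+(m-n-2)\sum_j[a_j].\]

By \eqref{eq-ABC}, the operator $\cD_{y_\lambda}$ in $S^m$ is a direct sum. The summands are the operator in $S^n$, then $m-n$ copies of one further operator, and copies of the constant operator $\partial_{\zb}$. So $\mathsf w_m(a)$ is an affine function of $m\ge n$. The right-hand side of \eqref{eq-wm} is also affine in $m$. Hence \eqref{eq-wm} holds for $m=n$.

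The cycle $\mathsf C=\mathsf C_n$ is invariant under $b\mapsto-b$, and $\zeta^*$ is odd. So $\mathsf w(a)=\mathsf w(-a)$, and Proposition \ref{prop-count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}]
The function $2\Ind_a+\Nul_a$ is bounded on $T$ by ellipticity. By \eqref{eq-index} it is locally constant off $\cF$. Its mean is $(n-2)(W+\cT)/\pi$, because $\zeta^*$ is integrable and odd. Divide $T$ into $k^2$ congruent parallelograms centred at the $k$-torsion points. Only $O(k)$ of them meet $\cF$, and the asymptotic formula follows. For a minimal torus in $S^n$, the $y_\lambda$ form the usual associated family of minimal surfaces, whose monodromy is orthogonal.

To prove the inequality, let $\mathsf u(a)$ be the winding number of $\nabla^\lambda_{\zb}$ on $\chi_a$-sections of $\VV$. It is defined for almost every $a$. It is nonnegative, because $\nabla^\lambda_{\zb}$ is a linear pencil in $\lambda$. Steps 1 and 2 preserve the multipliers, so they preserve $\mathsf u(a)$. After Step 2 the monodromy is diagonalizable, and Lemma \ref{lem-flat} applies with $\cS=W/\pi$.

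Write $\ell(\gamma)=c\bar\gamma+\bar c\gamma$, so that $\cT=\frac{|T|}{\pi i}\oint\bar c\,\dd c$. The unitary multipliers have $h=0$, and $e^{\pm\ell}$ has $(b,h)=\pm(|T|c/\pi,\,2\bar c)$. The mean of $\mathsf u$ is therefore
\[\frac W\pi+\frac{2|T|}{\pi^2i}\oint\bar c\,\dd c=\frac{W+2\cT}{\pi}.\]

If $\cT=0$, this is positive. Otherwise $\ell$ is nonzero and nonconstant on some arc of the circle. There $e^\ell$ is a simple multiplier, so it extends holomorphically in $\lambda$. Its coordinate $b$ is a nonconstant holomorphic function, and maps nearby points with $|\lambda|<1$ onto an open set. On that set $\mathsf u\ge1$ almost everywhere. In both cases $W+2\cT>0$.
\end{proof}

\section{Willmore tori in $S^3$}\label{s-S3}

In codimension one $\kappa$ is a function, while $\psi$ and $\cC$ vanish. The Willmore equation is $\kappa_{\zb\zb}+\frac{\bar s}2\kappa=0$. Bryant \cite{Bryant} proved that the differential
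\[\big(\kappa\kappa_{z\zb}+|\kappa|^2\kappa^2-\kappa_z\kappa_{\zb}\big)\,\dd z^4\]
is holomorphic. He also proved that a closed, nonround Willmore surface on which it vanishes identically is M\"obius congruent to a minimal surface in $\R^3$ with embedded planar ends. On a torus the differential is constant.

\begin{proof}[Proof of Theorem \ref{thm-S3}]
{\bf Case 1: the differential is nonzero.} Then $\kappa$ and $\kappa_{\zb}$ have no common zero. We show that $\Nul_a=0$ for almost every $a$.

By \eqref{eq-n} and conjugation, it suffices to consider $a\notin\cF$ with $\mathcal N^-\ne0$. This space is invariant under $B^{-1}A$, so it contains an eigenvector $v\ne0$. For its eigenvalue $\omega$ we have
\[\cA v+\omega\cB v=0,\qquad \omega\bar\cA v+\bar\cB v=0 .\]

Suppose that $\omega=0$. Then $\bar\cB v=\tilde X\kappa_{\zb}-\frac12\tilde X_{\zb}\kappa=0$. So $g=\tilde X/\kappa^2$ is holomorphic on the dense set $\{\kappa\neq0\}$. The Willmore equation gives
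\[2g\kappa_{\zb}^2=\tilde X_{\zb\zb}+\bar s\tilde X,\]
so $g$ extends smoothly over the zeros of $\kappa$. Thus $g$ is a holomorphic $\chi_a$-function, and it vanishes. Hence $\tilde X=0$ and $v=0$, a contradiction.

So $\omega=\lambda^2\ne0$. Lemma \ref{lem-xi} and the second paragraph of the proof of Proposition \ref{prop-inv} use only the structure equations. They therefore apply to the complex flat connection $\nabla^\lambda$, and show that $\chi_a$ is a multiplier of $\nabla^\lambda$ on $\Lambda^2\VV$. Off a discrete set of $\lambda$, these multipliers are locally holomorphic. A nonconstant one is unitary only on a countable union of arcs and points. So the corresponding points $a$ form a null set.

It follows that $\Ind_a$ is bounded and continuous almost everywhere. By Theorem \ref{thm-index} its mean is $(W+\cT)/2\pi$, and $\Ind(y^{(k)})/k^2$ converges to this mean. By Theorem \ref{thm-cover} the limit is greater than $W/4\pi$.

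\smallskip
{\bf Case 2: $y$ comes from a minimal surface} with planar ends $p_1,\dots,p_d$. Then $W=4\pi d$. A variation that vanishes at all $p_j$ keeps a point of multiplicity $d$. By the Li--Yau inequality \cite{LY} it cannot decrease $W$. Applied to the covers, this gives $\Ind(y^{(k)})\le dk^2$.

For the reverse bound, let $\mathbf n:T\to S^2$ be the Gauss map of the minimal surface. A periodic Schr\"odinger operator has no constant band function \cite{Thomas}. So $\Delta+|\dd\mathbf n|^2$ is invertible on $\chi_a$-functions for $a$ in an open set of full measure. For such $a$, let $f_j$ be its Green function with pole $p_j$.

Away from the ends, $f_j\mathbf n$ preserves minimality to first order, so it solves the linearized Willmore equation. The corresponding normal field of $y$ is $v_j=e^{-u}f_j$, where $e^{2u}|\dd z|^2$ is the metric of the minimal surface. The function $e^{-u}$ is smooth on $T$ and vanishes like $|z-p_i|^2$ at each end. Hence $v_j$ belongs to $W^{2,2}$, vanishes at every $p_i$, and is smooth except at $p_j$.

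The functional $Q(\,\cdot\,,v_j)$ on $W^{2,2}$ is supported at $p_j$, so it is a multiple of evaluation at $p_j$. The multiple is nonzero, since otherwise $v_j$ would be smooth. Thus $v_1,\dots,v_d$ span a $d$-dimensional space on which $Q$ vanishes and which meets the kernel of $Q$ trivially. This forces $\Ind_a\ge d$. It follows that $\Ind(y^{(k)})/k^2\to d=W/4\pi$.
\end{proof}

\begin{remark}[The Clifford torus]
Here $\Gamma=2\pi\mathbb Z^2$, $s=0$ and $\kappa^2=\frac18$. For $v=e^{i\operatorname{Re}(\bar pz)}$ with $p\ne0$, formula \eqref{eq-ABC} gives
\[\cA v=-\frac{p}{4\bar p}\Big(|p|^2-\frac32\Big)v,\qquad \bar\cB v=-\frac{p}{8\bar p}\,v .\]
So $Q(v)=\frac1{16}(|p|^2-1)(|p|^2-2)\int|v|^2$, in agreement with \cite{Weiner}. The twisted index counts the points of a translate of $\mathbb Z^2$ in the annulus $1<|p|^2<2$. Its mean is the area of the annulus, namely $\pi=W/2\pi$, as Theorem \ref{thm-S3} asserts.
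\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} Babich, M., Bobenko, A., {\em Willmore tori with umbilic lines and minimal surfaces in hyperbolic space,} Duke Math. J. 72 (1993), 151--185.

\bibitem{Bohle} Bohle, C., {\em Constrained Willmore tori in the $4$-sphere,} J. Differential Geom. 86 (2010), 71--131.

\bibitem{Bryant} Bryant, R., {\em A duality theorem for Willmore surfaces,} J. Differential Geom. 20 (1984), 23--53.

\bibitem{BPP} Burstall, F., Pedit, F., Pinkall, U., {\em Schwarzian derivatives and flows of surfaces,} Contemp. Math. 308 (2002), 39--61.

\bibitem{DM} van den Dries, L., Miller, C., {\em Geometric categories and o-minimal structures,} Duke Math. J. 84 (1996), 497--540.

\bibitem{Ejiri} Ejiri, N., {\em Willmore surfaces with a duality in $S^N(1)$,} Proc. London Math. Soc. (3) 57 (1988), 383--416.

\bibitem{FP} Ferus, D., Pedit, F., {\em $S^1$-equivariant minimal tori in $S^4$ and $S^1$-equivariant Willmore tori in $S^3$,} Math. Z. 204 (1990), 269--282.

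\bibitem{FS} Fraser, A., Schoen, R., {\em Stability and largeness for minimal tori in higher codimension,} preprint, 2023.

\bibitem{HKM} Hirsch, J., Kusner, R., M\"ader-Baumdicker, E., {\em Geometry of complete minimal surfaces at infinity and the Willmore index of their inversions,} arXiv:2110.14367.

\bibitem{HM} Hirsch, J., M\"ader-Baumdicker, E., {\em On the index of Willmore spheres,} arXiv:1905.04185.

\bibitem{Hitchin} Hitchin, N., {\em Harmonic maps from a $2$-torus to the $3$-sphere,} J. Differential Geom. 31 (1990), 627--710.

\bibitem{KS} Kusner, R., Schmitt, N., {\em The spinor representation of surfaces in space,} arXiv:dg-ga/9610005.

\bibitem{KW} Kusner, R., Wang, P., {\em Willmore stability of minimal surfaces in the $n$-sphere,} arXiv:2611.26238.

\bibitem{LMR} Lan, T., Martino, D., Rivi\`ere, T., {\em The analysis of Willmore surfaces and its generalizations in higher dimensions,} arXiv:2511.01777.

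\bibitem{LY} Li, P., Yau, S. T., {\em A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces,} Invent. Math. 69 (1982), 269--291.

\bibitem{MPW} Ma, X., Pedit, F., Wang, P., {\em Classification of Willmore $2$-spheres in $S^n$,} arXiv:2512.00540.

\bibitem{MN} Marques, F., Neves, A., {\em Min-max theory and the Willmore conjecture,} Ann. of Math. (2) 179 (2014), 683--782.

\bibitem{Micallef} Micallef, M., {\em Stable minimal surfaces in Euclidean space,} J. Differential Geom. 19 (1984), 57--84.

\bibitem{Michelat} Michelat, A., {\em Morse index of Willmore spheres in $S^3$,} arXiv:1603.09269.

\bibitem{NW} Ni, R., Wang, P., {\em The Willmore conjecture for $2$-tori in the $n$-sphere,} arXiv:2612.14351.

\bibitem{Palmer} Palmer, B., {\em The conformal Gauss map and the stability of Willmore surfaces,} Ann. Global Anal. Geom. 9 (1991), 305--317.

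\bibitem{Pinkall} Pinkall, U., {\em Hopf tori in $S^3$,} Invent. Math. 81 (1985), 379--386.

\bibitem{PS} Pinkall, U., Sterling, I., {\em On the classification of constant mean curvature tori,} Ann. of Math. (2) 130 (1989), 407--451.

\bibitem{Quillen} Quillen, D., {\em Determinants of Cauchy--Riemann operators over a Riemann surface,} Funct. Anal. Appl. 19 (1985), 31--34.

\bibitem{Simon} Simon, B., {\em Trace ideals and their applications,} 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Thomas} Thomas, L. E., {\em Time dependent approach to scattering from impurities in a crystal,} Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{Weiner} Weiner, J., {\em On a problem of Chen, Willmore, et al.,} Indiana Univ. Math. J. 27 (1978), 19--35.

\end{thebibliography}
\end{document}
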